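\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,microtype,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{Hone}{Assumption (H1)}
\newtheorem*{Htwo}{Assumption (H2)}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ut}{\underline t}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\HS}{\mathrm{HS}}
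\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Eigenstate thermalization in multimode quantum Rabi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the highly excited eigenvectors of a two-level atom coupled to the modes of a cavity. With a single mode, or in a one-dimensional cavity, and with a non-resonant bias, the atom is almost in a pure state in most eigenvectors. We prove that the opposite happens in a square or cubic cavity: outside a set of eigenvectors of vanishing Gibbs weight, the state of the atom tends to the thermal state. This is the weak eigenstate thermalization hypothesis for the atom. It is obtained for one fixed deterministic operator with discrete spectrum, at any coupling strength. The result also holds for almost every choice of frequencies and, up to an arbitrarily small error, for finitely many modes. We determine the exact law of relaxation at high temperature.
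\end{abstract}
\maketitle

\section{Introduction}
\subsection{The quantum Rabi model in a cavity}

A two-level atom in a cavity with $d$ modes, $1\le d\le\infty$, is described by the operator
\begin{equation}\label{H}
H=\sum_{j\le d}\omega_j\,a_j^\dagger a_j+\sigma_z\sum_{j\le d}g_j(a_j+a_j^\dagger)+\varepsilon\sigma_z+\Delta\sigma_x
\end{equation}
on $\mathbb C^2\otimes\mathcal F$. Here $\mathcal F$ is the bosonic Fock space of the modes, $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices, $\Delta\neq0$ is the tunnelling amplitude and $\varepsilon\in\R$ is the bias. The quantum Rabi model is the case $d=1$, $\varepsilon=0$.

Boutet de Monvel and Zielinski \cite{BZ} found the first three terms of the large eigenvalues of the Rabi model. Their formula confirms a simple picture: at high energy the tunnelling term is a small perturbation, and the spectrum is read off from two displaced oscillators. A real cavity has many modes. We ask whether this picture survives there, or whether the field acts as a heat bath for the atom inside each eigenvector.

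Under our assumptions $H$ is self-adjoint and $\e^{-\beta H}$ is of trace class for all $\beta>0$. Let $\{\psi_k\}$ be \emph{any} orthonormal basis with $H\psi_k=\lambda_k\psi_k$. The state of the atom in $\psi_k$ is the matrix $\frac12(I+b_k\cdot\sigma)$, where
\[
b_k\coloneqq\bigl(\av{\psi_k,\sigma_x\psi_k},\av{\psi_k,\sigma_y\psi_k},\av{\psi_k,\sigma_z\psi_k}\bigr).
\]
Thus $\abs{b_k}=1$ means that $\psi_k$ is a product state. At the other extreme, $b_k=0$ means that $\psi_k$ is maximally entangled and that the atom is in its thermal state at infinite temperature. We set
\begin{equation}\label{B}
\mathcal B(\beta)\coloneqq\sum_kp_k(\beta)\abs{b_k}^2\in[0,1],\qquad p_k(\beta)\coloneqq\frac{\e^{-\beta\lambda_k}}{\Tr\e^{-\beta H}} .
\end{equation}
The limit $\beta\to0$ probes the eigenvectors with large eigenvalues.

Our main example is the cavity $(0,1)^N$ with Dirichlet conditions. Its modes are labelled by $j\in(\N^*)^N$, and
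\begin{equation}\label{cube}
\omega_j=\pi\abs j,\qquad g_j=\chi(\omega_j)\prod_{i=1}^N\sin(\pi j_ix_i).
\end{equation}
The form factor $\chi$ is any positive rapidly decreasing function. The position $x$ of the atom is any point with irrational coordinates.

\begin{theorem}[Atom in a cavity]\label{thm:cube}
Let $H$ be given by \eqref{H} and \eqref{cube}, with $\Delta\ne0$.
\begin{enumerate}[\rm(a)]
\item If $N=2$ or $N=3$, then $\lim_{\beta\to0}\mathcal B(\beta)=0$ for every $\varepsilon\in\R$.
\item If $N=1$ and $2\varepsilon\notin\pi\Z$, then $\mathcal B(\beta)=1-\mathrm O(\sqrt\beta)$.
\end{enumerate}
\end{theorem}

\subsection{Comments}
\subsubsection{}
The single-mode picture is known as the generalized rotating-wave approximation \cite{FKU,Ir}. It goes together with the integrability of the model in the sense of Braak \cite{Br}. The asymptotics of \cite{BZ} has been applied to Braak's conjecture \cite{Ru}; for recent work on that conjecture and on level statistics see \cite{BL,LLSB}. All these results concern one mode. Theorem~\ref{thm:cube}\,(a) shows that in two and three dimensions the tunnelling term is not a small perturbation of the eigenvectors at high energy, however small $\Delta$ is. Part (b) shows that having infinitely many modes is not enough: the arithmetic of the frequencies matters.

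\subsubsection{}
The eigenstate thermalization hypothesis of Deutsch \cite{De} and Srednicki \cite{Sr} predicts that a small subsystem is thermal in individual eigenvectors. Its weak form \cite{BKL} allows a negligible set of exceptions. Part (a) is this statement for the atom. Indeed, a diagonal argument gives a set $\mathcal K$ with $\sum_{k\in\mathcal K}p_k(\beta)\to1$ along which $b_k\to0$. When $\varepsilon=0$, the third component of $b_k$ vanishes by symmetry for eigenvectors of definite parity. No such argument is available for $\varepsilon\ne0$, as part (b) shows.

\subsubsection{}
Known proofs of statements of this kind rely on classical ergodicity \cite{Sh}, on translation invariance \cite{BKL,KLW}, or on randomness \cite{CES}. For light--matter models there is numerical evidence, for instance for the Dicke model \cite{Vi}. A two-level system coupled to a finite bath is studied in \cite{CC}, where the bath is taken to be thermalizing. In \eqref{H} the bath is free.

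The closest rigorous results concern return to equilibrium for the spin-boson model: \cite{JP,BFS} at small coupling, and \cite{KMS} at any coupling and small $\Delta$. Like the weak coupling limit \cite{Da}, they need a continuum of frequencies, so that the correlations of the field decay. Here these correlations are almost periodic, and no parameter of $H$ is sent to a limit. We know of no earlier proof of eigenstate thermalization for \eqref{H}.

\subsubsection{}
The mechanism is the following. At inverse temperature $\beta=h^2$ the field seen by the atom is a random almost periodic function of size $1/h$. The atom can flip only near a zero of this function, and then does so with probability of order $h$. We prove that over times of order $1/h$ these flips add up incoherently. The atom thus forgets its initial state, which forces $b_k$ to be small.

\subsubsection{}
As in \cite{BZ}, we start with a displacement of the oscillators and a Dyson expansion. The pairs of nearby times that dominate this expansion are the ``blips'' of Leggett et al.\ \cite{Le}. In Section~\ref{sec:evol} we control its remainder by a dyadic comparison with a second order approximation, an idea from rough path theory \cite{Ly,Dav}. The passage from decay of correlations to eigenvectors is the usual one in quantum ergodicity \cite{Sh}. The main new ingredients are Assumption (H2) below, which replaces the decay of field correlations, and the estimates of Section~\ref{sec:int} derived from it.

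\subsubsection{}
Our results are averaged with the weights $p_k(\beta)$, concern observables of the atom, and come without a rate of convergence. We do not prove that $\mathcal B(\beta)\to0$ for any fixed finite $d$, and we prove nothing about level statistics.

\subsection{Multimode Rabi type models}
We fix sequences $(\omega_j)_{j\ge1}$ and $(g_j)_{j\ge1}$, and \eqref{H} uses their first $d$ terms. A mode is called \emph{coupled} if $g_j\ne0$.

\begin{Hone}
We have $\omega_j>0$, $g_j\in\R$ and $g_1\ne0$. Moreover $\sum_jg_j^2\omega_j<\infty$, and $\sum_j\e^{-\beta\omega_j}<\infty$ for all $\beta>0$.
\end{Hone}

\begin{Htwo}
For all $n\in\N^*$ and $\kappa>0$ there are a finite set $\mathcal J$ of coupled modes and a constant $C$ such that
\begin{equation}\label{H2}
\norm P\coloneqq\sup_{\abs x\le1}\abs{P(x)}\le CT^\kappa\max_{j\in\mathcal J}\abs{P(\omega_j)}+CT^{-2}
\end{equation}
whenever $T\ge1$ and $P(x)=\sum_{k=1}^nc_k\e^{\ii t_kx}$ with $\abs{c_k}\le1$ and $t_k\in[0,T]$.
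\end{Htwo}

So (H2) says that an exponential sum with few terms cannot be small at all coupled frequencies unless it is small near the origin. It holds both in explicit and in generic cases.

\begin{proposition}\label{prop:ex}
\emph{(a)} \emph{(H2)} holds if there are $c>0$ and positive algebraic numbers $\xi_1,\xi_2,\dots$, linearly independent over $\mathbb Q$, such that each $cl\xi_i$ with $l,i\in\N^*$ is the frequency of a coupled mode.

\emph{(b)} \emph{(H2)} holds almost surely if all modes are coupled and the $\omega_j$ are independent random variables, each with a bounded and compactly supported density.
\end{proposition}

\begin{theorem}[Thermalization]\label{thm:eth}
Assume \emph{(H1)} and \emph{(H2)}. For every $\gamma>0$ there is a finite $d_0$ such that
\[
\limsup_{\beta\to0}\mathcal B(\beta)\le\gamma\qquad\text{for all }d_0\le d\le\infty,\quad\Delta\ne0,\quad\varepsilon\in\R .
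\]
In particular $\mathcal B(\beta)\to0$ if $d=\infty$.
\end{theorem}

Note that the number of modes needed does not depend on $\Delta$. The theorem is deduced from the behavior of the correlation function
\[
\mathcal C_\beta(t)\coloneqq\frac{\Tr\bigl(\e^{-\beta H}\e^{\ii tH}\sigma_z\e^{-\ii tH}\sigma_z\bigr)}{\Tr\e^{-\beta H}} .
\]
Let $\zeta_j$ be independent complex Gaussian variables with density $\pi^{-1}\e^{-\abs\zeta^2}$, and let $\delta_S(x)\coloneqq(2\pi)^{-1/2}S\e^{-S^2x^2/2}$. We introduce the classical field $f$ and its occupation density $\ell$ at the level zero:
\begin{equation}\label{fl}
f(u)\coloneqq4\sum_{j\le d}\frac{g_j}{\sqrt{\omega_j}}\Re\bigl(\e^{\ii\omega_ju}\bar\zeta_j\bigr),\qquad
\ell\coloneqq\lim_{S\to\infty}\lim_{t\to\infty}\frac1t\int_0^t\delta_S(f(u))\,\dd u .
\end{equation}

\begin{theorem}[Relaxation]\label{thm:relax}
Assume \emph{(H1)} and \emph{(H2)}, and let $d=\infty$, $\Delta\neq0$, $\varepsilon\in\R$. Then the limits in \eqref{fl} exist in $L^2$, we have $\ell>0$ almost surely, and for all $\tau\ge0$
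\[
\lim_{\beta\to0}\mathcal C_\beta\Bigl(\frac{\tau}{\Delta^2\sqrt\beta}\Bigr)=\E\,\e^{-4\pi\ell\tau}.
\]
\end{theorem}

\begin{remark*}
The mean rate $4\pi\Delta^2\sqrt\beta\,\E\ell$ equals $2\Delta^2\sqrt{\pi\beta/E_r}$, where $E_r=4\sum_jg_j^2/\omega_j$. This is the sum of the forward and backward Marcus rates \cite{MS} at high temperature. The rate itself is random. For rationally independent frequencies one finds
\[
\ell=\frac1{2\pi}\int_\R\prod_jJ_0\bigl(4g_j\omega_j^{-1/2}\abs{\zeta_j}s\bigr)\,\dd s .
\]
The oscillatory term of \cite{BZ} is the leading asymptotics of a single Bessel factor of this type.
\end{remark*}

\begin{theorem}[Harmonic frequencies]\label{thm:harm}
Assume \emph{(H1)} and let $1\le d\le\infty$. If $\omega_j\in\omega\N^*$ for all $j\le d$ and $2\varepsilon\notin\omega\Z$, then $\mathcal B(\beta)=1-\mathrm O(\sqrt\beta)$.
\end{theorem}

\subsection{Plan of the paper}
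Section~\ref{sec:scheme} proves Theorem~\ref{thm:harm} and the implication
\[
\text{Propositions \ref{prop:ex}, \ref{prop:rate} and \ref{prop:relax}}\implies\text{Theorems \ref{thm:cube}, \ref{thm:eth} and \ref{thm:relax}}.
\]
Section~\ref{sec:int} estimates the integrals that bound the terms of the Dyson expansion. It is the only place where (H2) is used directly. Proposition~\ref{prop:rate} is proved in Section~\ref{sec:rate}. In Section~\ref{sec:evol} we replace the evolution by a product of finitely many exponentials. In Section~\ref{sec:words} we study the terms of their power series, and Section~\ref{sec:end} completes the proof of Proposition~\ref{prop:relax}. Proposition~\ref{prop:ex} is proved in the Appendix.

\subsection{Notations}
\begin{enumerate}[\textbullet]
\item The small parameter is $h\coloneqq\sqrt\beta$. Estimates are meant for $h$ small enough, all other parameters being fixed.
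\item Constants $C,c>0$ may depend on the two sequences and on the number of variables in an integral, but never on $h,d,\Delta,\varepsilon$ or on a time parameter. Constants $C',c'$ and the symbols $\mathrm O$, $\mathrm o$ may depend on all fixed parameters.
\item $\sigma_\pm\coloneqq\frac12(\sigma_x\pm\ii\sigma_y)$ and $\Pi_\pm\coloneqq\sigma_\pm\sigma_\mp$. We write $\tr$ for one half of the trace of a $2\times2$ matrix.
\item $H_f\coloneqq\sum_{j\le d}\omega_ja_j^\dagger a_j$, \ $\alpha_j\coloneqq2g_j/\omega_j$, and $\bar n_j\coloneqq(\e^{\beta\omega_j}-1)^{-1}\le(h^2\omega_j)^{-1}$.
\item $W(z)\coloneqq\exp\sum_j(z_ja_j^\dagger-\bar z_ja_j)$ is the Weyl operator of a square summable sequence $z$.
\item Real numbers are \emph{separated} if their mutual distances are at least $1$. The set of $u\in[0,t]^\nu$ with separated coordinates is denoted by $\Sigma_\nu(t)$.
\end{enumerate}

\section{Scheme of the proof of Theorems \ref{thm:cube} and \ref{thm:eth}--\ref{thm:harm}}\label{sec:scheme}

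\subsection{Auxiliary operators $L$ and $U(t,s)$}
By (H1) the frequencies are bounded away from zero, and the coupling term in \eqref{H} is infinitesimally $H_f$-bounded. We conjugate $H$ by the unitary operator $\Pi_+W(\alpha/2)+\Pi_-W(-\alpha/2)$. Up to an additive constant we obtain
\[
L\coloneqq H_0+V,\qquad H_0\coloneqq H_f+\varepsilon\sigma_z,\qquad V\coloneqq\Delta\bigl(\sigma_+W(\alpha)+\sigma_-W(\alpha)^*\bigr).
\]
This conjugation fixes $\sigma_z$ and sends $\sigma_+$ to $\sigma_+W(\alpha)$. From now on $\psi_k$ denotes the transformed eigenvectors. Let
\[
w^+(t)\coloneqq\e^{2\ii\varepsilon t}W\bigl((\alpha_j\e^{\ii\omega_jt})_j\bigr),\qquad w^-(t)\coloneqq w^+(t)^*.
\]
The evolution $U(t,s)\coloneqq\e^{\ii tH_0}\e^{-\ii(t-s)L}\e^{-\ii sH_0}$ satisfies $\ii\partial_tU(t,s)=V(t)U(t,s)$ with
\[
V(t)\coloneqq\e^{\ii tH_0}V\e^{-\ii tH_0}=\Delta\bigl(\sigma_+w^+(t)+\sigma_-w^-(t)\bigr).
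\]
For an interval $I=[s,t]$ we write $U(I)\coloneqq U(t,s)$. The first two terms of its Dyson series are
\[
D_1(I)\coloneqq-\ii\int_IV(t_1)\,\dd t_1,\qquad D_2(I)\coloneqq-\iint_{I^2,\;t_1>t_2}V(t_1)V(t_2)\,\dd t_1\dd t_2 .
\]
Let $\rho_L$ and $\rho$ be the Gibbs density matrices of $L$ and of $H_f$, both on $\mathbb C^2\otimes\mathcal F$. We set $\norm X_\beta\coloneqq\norm{X\rho^{1/2}}_{\HS}$.

\begin{lemma}\label{lem:gibbs}
For every bounded operator $X$ and all $t,s$,
\[
\abs{\Tr\rho_LX-\Tr\rho X}\le C'\beta\norm X,\qquad\norm{XU(t,s)}_\beta\le\norm X_\beta+C'\beta\norm X .
\]
\end{lemma}

\begin{proof}
The operator $B=L-H_f$ is bounded, so $\Tr\e^{-\beta L}\le\e^{\beta\norm B}\Tr\e^{-\beta H_f}$ by the min-max principle. We apply H\"older's inequality for Schatten norms to
\[
\e^{-\beta L/2}-\e^{-\beta H_f/2}=-\frac\beta2\int_0^1\e^{-s\beta L/2}B\,\e^{-(1-s)\beta H_f/2}\,\dd s
\]
and obtain $\norm{\rho_L^{1/2}-\rho^{1/2}}_\HS\le C'\beta$. This gives the first estimate. Since $\rho_L$ commutes with $L$ and $\rho$ with $H_0$, it also gives $\norm{[U(t,s),\rho^{1/2}]}_\HS\le C'\beta$, hence the second one.
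\end{proof}

\subsection{Products of Weyl operators}
Let $q\in\{\pm1\}^m$ and $\ut\in\R^m$. We call $q_k$ the \emph{charge} of the time $t_k$. The Weyl relations give
\begin{equation}\label{weyl}
w^{q_1}(t_1)\cdots w^{q_m}(t_m)=\e^{\ii\vartheta(\ut)}W(z),\qquad z_j=\alpha_jP(\omega_j),\qquad P(x)\coloneqq\sum_kq_k\e^{\ii t_kx},
\end{equation}
where
\[
\vartheta(\ut)=2\varepsilon\sum_kq_kt_k+\sum_{k<l}q_kq_l\sum_j\alpha_j^2\sin\omega_j(t_k-t_l).
\]
By (H1), $\vartheta$ is Lipschitz continuous on $\R^m$.

For a bounded operator $X$, let $\av X$ be its expectation in the coherent state $W((\sqrt{\bar n_j}\,\zeta_j)_j)\Omega$ of the field, where $\Omega$ is the vacuum. This is a random $2\times2$ matrix, or a random scalar if $X$ acts on $\mathcal F$ only. In particular
\begin{equation}\label{coh}
\av{W(z)}=\exp\Bigl(-\tfrac12\abs z^2+2\ii\Im\sum_j\sqrt{\bar n_j}\,z_j\bar\zeta_j\Bigr).
\end{equation}
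The representation of the thermal state by coherent states \cite{Gl} reads $\Tr\rho X=\E\tr\av X$.

A \emph{character} is a random variable $\Phi=\exp(2\ii\Im\sum_jy_j\bar\zeta_j)$ with $y$ finitely supported. Characters span a dense subspace of $L^2$. We have $\E[\Phi\av{W(z)}]=\exp(-\frac12\abs z^2-\sum_j\abs{\sqrt{\bar n_j}z_j+y_j}^2)$, and therefore
\begin{equation}\label{G}
\bigl|\E\bigl[\Phi\av{w^{q_1}(t_1)\cdots w^{q_m}(t_m)}\bigr]\bigr|\le\e^{\abs y^2}G(\ut),\qquad G(\ut)\coloneqq\exp\Bigl(-\tfrac12\sum_{j\le d}\bar n_j\alpha_j^2\abs{P(\omega_j)}^2\Bigr).
\end{equation}
For $m=2$ and opposite charges, keeping only the first mode gives
\begin{equation}\label{G2}
G(t_1,t_2)\le\exp\bigl(-ch^{-2}\sin^2(\omega_1(t_1-t_2)/2)\bigr).
\end{equation}

\subsection{The relaxation estimate}
In the next two propositions we assume (H1) and (H2).

\begin{proposition}\label{prop:rate}
For $d$ large enough, including $d=\infty$, the limits in \eqref{fl} exist in $L^2$, and $\Prob(\ell\le\lambda)\le C\sqrt\lambda$ for all $\lambda>0$.
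\end{proposition}

\begin{proof}See Section~\ref{sec:rate}.\end{proof}

\begin{proposition}[relaxation estimate]\label{prop:relax}
Given $\tau_0,\gamma>0$, there is a finite $d_0$ such that
\[
\limsup_{h\to0}\bigl|\mathcal C_\beta\bigl(\tau/(\Delta^2h)\bigr)-\E\,\e^{-4\pi\ell\tau}\bigr|\le\gamma
\]
for all $d_0\le d\le\infty$, $0<\tau\le\tau_0$, $\Delta\ne0$ and $\varepsilon\in\R$.
\end{proposition}

\begin{proof}See Section~\ref{sec:end}.\end{proof}

\subsection{Proof of Theorems \ref{thm:eth} and \ref{thm:relax}}
Theorem~\ref{thm:relax} is the case $d=\infty$ of the two propositions. To prove Theorem~\ref{thm:eth}, let $X_T\coloneqq T^{-1}\int_0^T\e^{\ii tL}X\e^{-\ii tL}\dd t$. Since $\av{\psi_k,X\psi_k}=\av{\psi_k,X_T\psi_k}$, we have
\begin{equation}\label{var}
\sum_kp_k\abs{\av{\psi_k,X\psi_k}}^2\le\Tr\rho_LX_T^*X_T .
\end{equation}

First take $X=\sigma_+W(\alpha)$ and $T=h^{1/3}$. We have $\norm{\e^{\ii tL}X\e^{-\ii tL}-\sigma_+w^+(t)}\le2\abs{\Delta t}$. By Lemma~\ref{lem:gibbs}, \eqref{G} and \eqref{G2}, the right side of \eqref{var} is $\mathrm O(T^2+h/T+\beta)$. So the first two components of $b_k$ contribute $\mathrm o(1)$ to $\mathcal B(\beta)$.

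Next take $X=\sigma_z$ and $T=\tau_0/(\Delta^2h)$. The right side of \eqref{var} is at most $\frac2T\int_0^T\abs{\mathcal C_\beta(t)}\dd t$. We apply Proposition~\ref{prop:relax} with $\gamma/4$ in place of $\gamma$, and use $\abs{\mathcal C_\beta}\le1$ and Fatou's lemma. For $d\ge d_0$ we get
\[
\limsup_{\beta\to0}\mathcal B(\beta)\le\frac\gamma2+2\,\E\min\Bigl(1,\frac1{4\pi\ell\tau_0}\Bigr)\le\frac\gamma2+C\tau_0^{-1/2},
\]
where the last step uses Proposition~\ref{prop:rate}. It remains to choose $\tau_0$ large.\qed

\subsection{Proof of Theorems \ref{thm:harm} and \ref{thm:cube}}
Let $T=2\pi/\omega$. Then $\e^{-\ii TL}=\e^{-\ii T\varepsilon\sigma_z}U(T,0)$. Integration by parts in Duhamel's formula gives
\[
U(T,0)-1=D_1([0,T])-\ii\int_0^TU(T,s)V(s)D_1([0,s])\,\dd s .
\]
By \eqref{G} and \eqref{G2}, $\norm{D_1([0,s])}_\beta^2=\mathrm O(h)$ uniformly in $s\in[0,T]$. With Lemma~\ref{lem:gibbs} this yields
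\[
\sum_kp_k\norm{(\e^{-\ii TL}-\e^{-\ii T\varepsilon\sigma_z})\psi_k}^2=\mathrm O(h).
\]
For every $\mu\in\mathbb C$ and every unit vector $\psi$,
\[
\norm{(\mu-\e^{-\ii T\varepsilon\sigma_z})\psi}^2\ge4\norm{\Pi_+\psi}^2\norm{\Pi_-\psi}^2\sin^2(T\varepsilon)=\bigl(1-\av{\psi,\sigma_z\psi}^2\bigr)\sin^2(T\varepsilon).
\]
Since $\sin(T\varepsilon)\ne0$, Theorem~\ref{thm:harm} follows. Theorem~\ref{thm:cube}\,(b) is a special case.

In Theorem~\ref{thm:cube}\,(a), all modes are coupled and (H1) holds. Each prime $p\equiv1\bmod4$ is a sum of two positive squares. Each prime $p\equiv3\bmod8$ is a sum of three odd squares. So Proposition~\ref{prop:ex}\,(a) applies with $c=\pi$ and the numbers $\sqrt p$, and Theorem~\ref{thm:eth} gives the result.\qed

\section{Estimate of some Gaussian integrals}\label{sec:int}
From now on (H1) and (H2) are assumed.

\subsection{Main result}
For $m\in\N^*$ we set
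\[
\kappa\coloneqq\frac1{100m},\qquad\eta\coloneqq h^{1-2\kappa}.
\]
Let $\mathcal J_m$ be the set given by (H2) for $n=m$ and this $\kappa$. Let $d_m$ be the largest element of $\mathcal J_1\cup\dots\cup\mathcal J_m$. For $u\in\R^\nu$ and $s\in\mathbb C^\nu$ we write
\[
v(u)\coloneqq(\e^{\ii\omega_ju})_{j\in\mathcal J_m}\ \ (\nu=1),\qquad v(u,s)\coloneqq\sum_{i=1}^\nu s_iv(u_i).
\]

Fix $q\in\{\pm1\}^m$. The \emph{clusters} of $\ut\in\R^m$ are the connected components of the graph that joins $k$ and $l$ when $\abs{t_k-t_l}\le2$. Let $\mathcal P$ be the set of $\ut$ all of whose clusters consist of two times of opposite charges at distance at most $C_1\eta$. The constant $C_1$ is fixed in Section~\ref{sec:clusters}.

The set $\mathcal P$ is a disjoint union over the \emph{pairings}, that is, over the partitions of $\{1,\dots,m\}$ into $\nu=m/2$ pairs of opposite charges. In the $i$-th pair we denote the negative time by $u_i$ and the positive time by $u_i+hs_i$. Then the $u_i$ are separated and $\dd\ut=h^\nu\dd u\,\dd s$.

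\begin{lemma}\label{lem:int}
Let $d\ge d_m$ and $T_0>0$.
\begin{enumerate}[\rm(a)]
\item The integral of $G$ over $[0,T_0/h]^m\setminus\mathcal P$ is $\mathrm o(1)$. If $m\ge6$ and $h^{11/20}\le t\le T_0/h$, the integral of $G$ over $[0,t]^m\setminus\mathcal P$ is at most $C'h^{1/25}(ht)^2$.
\item On $\mathcal P$ we have $G(\ut)\le C\exp(-c\abs{v(u,s)}^2)$.
\item For every $c>0$ there is $C$ such that, for all $\nu\le m$ and $t>0$,
\[
\int_{\Sigma_\nu(t)}\dd u\int_{\R^\nu}(1+\abs s)\exp(-c\abs{v(u,s)}^2)\,\dd s\le Ct^\nu .
\]
\end{enumerate}
\end{lemma}

It follows that the integral of $G$ over $[0,T_0/h]^m$ is $\mathrm O(1)$, and that
\begin{equation}\label{int}
\int_{[0,t]^m}G(\ut)\,\dd\ut\le C(ht)^{m/2}+C'h^{1/25}(ht)^2\qquad(m\ge6,\quad h^{11/20}\le t\le T_0/h).
\end{equation}

We use the following form of Tur\'an's lemma, due to Nazarov \cite{Na}. There is an absolute constant $C_0$ such that, for every $P(x)=\sum_{k=1}^nc_k\e^{\ii t_kx}$ with $t_k\in\R$, every bounded interval $I$ and every measurable $E\subset I$ with $\abs E>0$,
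\begin{equation}\label{turan}
\sup_I\abs P\le(C_0\abs I/\abs E)^{n-1}\sup_E\abs P .
\end{equation}
In particular $\abs{P(x)}\le C(1+\abs x)^{n-1}\norm P$. By Fourier inversion,
\begin{equation}\label{test}
\Bigl|\sum_kc_k\chi(t_k)\Bigr|\le C\norm P
\end{equation}
uniformly over all translates of the functions $\chi$ in a bounded subset of $C_c^\infty(\R)$.

\subsection{Proof of Lemma \ref{lem:int} (a)}\label{sec:clusters}
\step1 For $j\in\mathcal J_m$ we have $\bar n_j\alpha_j^2\ge ch^{-2}$. If $\norm P>\eta$, then \eqref{H2} with $T=T_0/h$ gives $\max_{j\in\mathcal J_m}\abs{P(\omega_j)}\ge c'h^{1-\kappa}$. Hence $G\le\exp(-c'h^{-2\kappa})$, and this region is negligible. Since $G\le1$, it suffices to bound the volume of the set of $\ut\notin\mathcal P$ with $\norm P\le\eta$.

Let $\norm P\le\eta$ and consider one cluster. Its convex hull has length at most $2m$, and the other times are at distance more than $2$ from it. Let $\chi_0$ be a cut-off equal to $1$ on this hull and supported in its $1$-neighborhood. Applying \eqref{test} to $(x-t_*)^i\chi_0(x)$, we obtain
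\begin{equation}\label{mom}
\Bigl|\sum_{k\in\text{cluster}}q_k(t_k-t_*)^i\Bigr|\le C_1\eta\qquad(i=0,1,2,3)
\end{equation}
for every $t_*$ in the hull. This defines $C_1$. The case $i=0$ shows that each cluster has total charge zero, hence an even number $r$ of elements. If $r=2$, the two times are at distance at most $C_1\eta$. So $\ut\notin\mathcal P$ has a cluster with $r\ge4$.

\step2 Let $V_r$ be the volume of the set of $(t_1,\dots,t_r)\in[0,t]^r$ that have diameter at most $2m$ and satisfy \eqref{mom}. We claim that
\begin{equation}\label{Vr}
V_2\le Ct\eta,\qquad V_r\le Ct\eta^2\abs{\ln\eta}\quad(r\ge4),\qquad V_r\le Ct\eta^{13/5}\abs{\ln\eta}^2\quad(r\ge6).
\end{equation}
The first bound is clear. For the others we may assume that $t_1$ and $t_2$ are the extreme points. We put $A\coloneqq\abs{t_1-t_2}$ and $t_*\coloneqq t_r$.

Let $r\ge4$. The region $A\le\eta$ has volume at most $Ct\eta^3$. Now let $A$ vary in one dyadic interval. Then $(t_3,\dots,t_r)$ lies in a set of measure at most $CtA^{r-3}$. Fix these variables, and consider the map that sends $(t_1,t_2)$ to the sums in \eqref{mom} with $i=1,2$. Its Jacobian has modulus $2A$, and by B\'ezout's theorem each point has at most two regular preimages. So $(t_1,t_2)$ lies in a set of measure at most $C\eta^2/A$. The product of the two bounds is at most $Ct\eta^2$. Summing over the dyadic intervals gives the second bound in \eqref{Vr}.

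Let $r\ge6$. By \eqref{mom} with $i=1$, the region $A\le\eta^{2/5}$ has volume at most $Ct\eta\cdot\eta^{2(r-2)/5}\le Ct\eta^{13/5}$. Let $B\coloneqq\max_k\dist(t_k,\{t_1,t_2\})\le A/2$. We may assume that this maximum is attained at $k=3$. The region $B\le\eta$ has volume at most $Ct\eta^4$.

Now let $A>\eta^{2/5}$ and $B>\eta$ each vary in one dyadic interval. The points $t_4,\dots,t_r$ lie in two intervals of length $B$ at distance at most $A$ from each other. So $(t_4,\dots,t_r)$ lies in a set of measure at most $CtAB^{r-5}$. The map that sends $(t_1,t_2,t_3)$ to the sums with $i=1,2,3$ has a Vandermonde Jacobian, of modulus $6AB(A-B)\ge3A^2B$. Each point has at most six regular preimages. The volume is therefore at most
\[
CtAB^{r-5}\cdot\frac{\eta^3}{A^2B}\le\frac{Ct\eta^3}A\le Ct\eta^{13/5}.
\]
Summing over the dyadic intervals gives the third bound.

\step3 For each partition into clusters, the volume we want is at most the product of the corresponding $V_r$. Every factor is at most $Ct\eta\le C'h^{-2\kappa}$. If there are at least two clusters, the product is thus at most
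\[
C'(t\eta^2\abs{\ln\eta})(t\eta)h^{-m\kappa}\le C'h^{1/2}(ht)^2 .
\]
If there is only one, then $m\ge4$ and $V_m\le C'h^{1/2}$. If moreover $m\ge6$ and $t\ge h^{11/20}$, then $\kappa\le1/600$ and
\[
V_m\le C(ht)^2\,t^{-1}h^{3/5-26\kappa/5}\abs{\ln h}^2\le C'h^{1/25}(ht)^2.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:int} (b) and (c)}
On $\mathcal P$ we have $\abs{P(\omega_j)-\ii h\omega_jv(u,s)_j}\le C\eta^2$ for $j\in\mathcal J_m$. Since $\eta^2\le h$ and $\bar n_j\alpha_j^2\ge ch^{-2}$, this proves (b).

For (c), let $\mu(u)$ be the minimum of $\abs{v(u,s)}$ over the unit vectors $s\in\mathbb C^\nu$. This function is bounded, so the integral over $s$ in (c) is at most $C\mu(u)^{-\nu-1}$. As $1/\kappa>\nu+1$, it suffices to show that for small $\lambda>0$
\begin{equation}\label{sub}
\abs{\{u\in\Sigma_\nu(t):\mu(u)<\lambda\}}\le Ct^\nu\lambda^{1/\kappa}.
\end{equation}

Let $u_1,\dots,u_\nu$ be separated and lie in an interval of length $T$. Let $\abs s=1$ and $P(x)=\sum_is_i\e^{\ii u_ix}$. By \eqref{test}, $\norm P\ge c$. Inequality \eqref{H2} is invariant under a common translation of the times. Hence there are constants $c_1,T_1>0$ such that
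\begin{equation}\label{mu}
\mu(u)\ge c_1T^{-\kappa}\qquad\text{if }T\ge T_1 .
\end{equation}
Given a small $\lambda$, we define $T\ge T_1$ by $c_1T^{-\kappa}=2\nu\lambda$. If $t\le T$, the set in \eqref{sub} is empty.

Let $t>T$. If $\mu(u)<\lambda$, then some $v(u_i)$ is within distance $\sqrt\nu\lambda$ of the span $\mathcal L$ of the other $\nu-1$ vectors. Fix the $u_l$ with $l\ne i$, and let
\[
E\coloneqq\{x\in\R:\dist(v(x),\mathcal L)\le\sqrt\nu\lambda\}.
\]
Take any $x_1,\dots,x_\nu\in E$. The projections of the $v(x_i)$ on $\mathcal L$ are linearly dependent, so $\mu(x_1,\dots,x_\nu)\le\nu\lambda$. By \eqref{mu}, no interval of length $T$ contains $\nu$ separated points of $E$. Such an interval therefore meets $E$ in a set of measure at most $2\nu$. It follows that $\abs{E\cap[0,t]}\le4\nu t/T\le Ct\lambda^{1/\kappa}$, which proves \eqref{sub}.\qed

\section{Proof of Proposition \ref{prop:rate}}\label{sec:rate}
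\subsection{Existence of the rate}
The process $f$ is stationary under the measure preserving flow $\zeta_j\mapsto\e^{-\ii\omega_ju}\zeta_j$. Let $\E_0$ be the conditional expectation with respect to the invariant sets of this flow. We set
\[
\chi_S(s)\coloneqq\e^{-s^2/(2S^2)},\qquad\varphi_S(x)\coloneqq\int_0^\infty\e^{\ii sx}\chi_S(s)\,\dd s,\qquad\Theta_S\coloneqq\E_0\,\varphi_S(f(0)).
\]
Note that $\Re\varphi_S=\pi\delta_S\ge0$. Since $\varphi_S$ is bounded, the mean ergodic theorem gives
\begin{equation}\label{erg}
\frac1{\abs I}\int_I\varphi_S(f(u))\,\dd u\to\Theta_S\quad\text{as }\abs I\to\infty
\end{equation}
in every $L^p$ with $p<\infty$, uniformly in the position of the interval $I$.

\begin{lemma}\label{lem:theta}
If $d\ge d_{2\nu}$, then $\norm{\Theta_S}_{L^{2\nu}}\le C$, and $\Theta_S$ converges in $L^{2\nu}$ to a limit $\Theta$ as $S\to\infty$.
\end{lemma}

\begin{proof}
Let $S\le S'$. By \eqref{erg},
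\[
\E\abs{\Theta_S-\Theta_{S'}}^{2\nu}=\lim_{t\to\infty}t^{-2\nu}\int_{[0,t]^{2\nu}}\dd u\int_{\R_+^\nu\times\R_-^\nu}\prod_i(\chi_S-\chi_{S'})(s_i)\;\E\,\e^{\ii\sum_is_if(u_i)}\,\dd s .
\]
The non-separated $u$ contribute $\mathrm O(1/t)$. With $m=2\nu$ in the definition of $v$, we have
\[
\E\,\e^{\ii\sum_is_if(u_i)}=\exp\Bigl(-4\sum_{j\le d}\frac{g_j^2}{\omega_j}\Bigl|\sum_is_i\e^{\ii\omega_ju_i}\Bigr|^2\Bigr)\le\e^{-c\abs{v(u,s)}^2}.
\]
Moreover $\abs{\chi_S(s)-\chi_{S'}(s)}\le\min(1,\abs s/S)$. By Lemma~\ref{lem:int}\,(c) the limit is at most $C/S$. The same computation with $\chi_S$ alone gives the uniform bound.
\end{proof}

In particular, for $d\ge d_2$ the limits in \eqref{fl} exist in $L^2$, and $\pi\ell=\Re\Theta$.

\subsection{Positivity of the rate}
Let $F(u)\coloneqq4\sum_{j\le d}g_j\omega_j^{-3/2}\Im(\e^{\ii\omega_ju}\bar\zeta_j)$, so that $F'=f$. By (H1), $F$, $f$ and $f'$ are stationary Gaussian processes whose variances are bounded uniformly in $d$. At $u=0$, $f$ depends only on the $\Re\zeta_j$, while $F$ and $f'$ depend only on the $\Im\zeta_j$. So $f$ is independent of $(F,f')$ there.

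Let $\Gamma_S(x)\coloneqq\int_0^x\delta_S$. The derivative of the stationary process $F\,\Gamma_S(f)$ has time average zero. Hence, at $u=0$,
\[
\E_0[f\,\Gamma_S(f)]=-\E_0[F\delta_S(f)f'] .
\]
The Cauchy--Schwarz inequality gives
\[
\bigl(\E_0[f\,\Gamma_S(f)]\bigr)^2\le\E_0[\delta_S(f)]\;X_S,\qquad X_S\coloneqq\E_0[\delta_S(f)F^2f'^2].
\]
By independence, $\E X_S\le C$. We let $S\to\infty$ along a sequence for which $\E_0[\delta_S(f)]\to\ell$ almost surely. Then
\[
(\E_0\abs f)^2\le4\ell X,\qquad X\coloneqq\liminf X_S,
\]
and $\E X\le C$ by Fatou's lemma. On the other hand,
\[
\E_0\abs f\ge\Bigl|\lim_{t\to\infty}\frac1t\int_0^tf(u)\e^{-\ii\omega_1u}\dd u\Bigr|=\frac2{\sqrt{\omega_1}}\Bigl|\sum_{j\le d,\ \omega_j=\omega_1}g_j\bar\zeta_j\Bigr| .
\]
The last sum is a complex Gaussian variable of variance at least $g_1^2$. We conclude that
\[
\Prob(\ell\le\lambda)\le\Prob(X>\lambda^{-1/2})+\Prob(\E_0\abs f\le2\lambda^{1/4})\le C\sqrt\lambda .\tag*{\qed}
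\]

\section{Approximation of the evolution}\label{sec:evol}
\subsection{Main result}
We have $D_1^*=-D_1$ and $D_2+D_2^*=D_1^2$. Therefore the bounded operator
\[
Y(I)\coloneqq D_1(I)+D_2(I)-\tfrac12D_1(I)^2
\]
is skew-adjoint, and $M(I)\coloneqq\e^{Y(I)}$ is unitary.

Fix $\tau>0$ and an integer $K\ge\tau$. We set $\tau_K\coloneqq\tau/K$ and $T\coloneqq\tau/(\Delta^2h)$. We divide $[0,T]$ into consecutive intervals $I_1,\dots,I_K$ of equal length, called \emph{blocks}. Finally we write $Y_k\coloneqq Y(I_k)$, $M_k\coloneqq M(I_k)$ and $M\coloneqq M_K\cdots M_1$.

\begin{lemma}\label{lem:evol}
If $d\ge d_{12}$, then $\limsup_{h\to0}\norm{U(T,0)-M}_\beta\le C\tau^{3/2}K^{-1/2}$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:evol}}
For a bounded skew-adjoint $Y$, the functional calculus gives
\begin{equation}\label{taylor}
\e^Y=\sum_{a<p}\frac{Y^a}{a!}+B\,\frac{Y^p}{p!},\qquad\norm B\le1 .
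\end{equation}
It matters that the factor $B$ stands on the left, because $\norm{BX}_\beta\le\norm B\norm X_\beta$.

\step1 Let $I=I'\cup I''$, where $I'$ and $I''$ are adjacent intervals of length $t$ and $I'$ is the earlier one. We assume $t\ge h^{11/20}$ and $\Delta^2ht\le1$. Primes on operators refer to these intervals.

We expand $M'$ by \eqref{taylor} with $p=3$. In the resulting terms $M''Y'^a$, $a=0,1,2$, we expand $M''$ with $p=3-a$. This gives
\[
M''M'=1+Y'+Y''+\tfrac12Y'^2+Y''Y'+\tfrac12Y''^2+\sum BQ ,
\]
where the sum is finite, $\norm B\le1$, and each $Q$ is a product of three factors $Y'$ or $Y''$.

Give $D_i$ the degree $i$. The terms of degree at most $2$ above add up to
\[
1+D_1'+D_1''+D_2'+D_2''+D_1''D_1'=1+D_1(I)+D_2(I).
\]
These are also the terms of degree at most $2$ in the expansion of $M(I)$ with $p=3$. Hence $M''M'-M(I)$ is a finite sum of terms $BQ$ with $\norm B\le C$, where $Q$ is now a product of operators $D_i',D_i''$ of total degree $n$, $3\le n\le6$.

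By \eqref{G}, $\norm Q_\beta^2$ is at most $\Delta^{2n}$ times a sum, over the charges, of integrals of $G$ over $I^{2n}$. The function $G$ is invariant under a common translation of the times. Thus \eqref{int} yields
\begin{equation}\label{loc}
\norm{M''M'-M(I)}_\beta\le C(\Delta^2ht)^{3/2}+C'h^{1/50}ht .
\end{equation}

\step2 The quantity $e(t)\coloneqq\norm{U(I)-M(I)}_\beta$ depends only on the length $t$ of $I$, because $H_0$ commutes with $\rho$. With the notation of Step 1,
\[
U(I)-M(I)=(U''-M'')U'+M''(U'-M')+(M''M'-M(I)).
\]
By Lemma~\ref{lem:gibbs} and \eqref{loc},
\begin{equation}\label{rec}
\frac{e(2t)}{2ht}\le\frac{e(t)}{ht}+C'\frac ht+C\abs\Delta^3(ht)^{1/2}+C'h^{1/50}.
\end{equation}
We halve $t_1\coloneqq\tau_K/(\Delta^2h)$ repeatedly until we reach some $t_0\in[h^{11/20},2h^{11/20})$. This takes $\mathrm O(\abs{\ln h})$ steps. In operator norm, $U(I)$ and $M(I)$ both equal $1+D_1(I)+D_2(I)+\mathrm O(\abs I^3)$ for short intervals. So $e(t_0)/(ht_0)=\mathrm O(h^{1/10})$. Summing \eqref{rec} over the steps, we find
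\[
e(t_1)\le C\tau_K^{3/2}+\mathrm o(1).
\]

\step3 We write
\[
U(T,0)-M=\sum_{k=1}^KM_K\cdots M_{k+1}\bigl(U(I_k)-M_k\bigr)U\bigl((k-1)t_1,0\bigr).
\]
By Lemma~\ref{lem:gibbs} each term has norm $\norm{\cdot}_\beta$ at most $e(t_1)+C'\beta$. The lemma follows.\qed

\section{Limits of products of Dyson terms}\label{sec:words}
\subsection{Main result}
We keep $\tau$ and $K$ fixed. To the block $I_k$ we attach four operators on $\mathcal F$, called \emph{letters}:
\[
x_k^\pm\coloneqq\Delta\int_{I_k}w^\pm(t)\,\dd t,\qquad y_k^\pm\coloneqq\Delta^2\iint_{I_k^2,\;t>t'}w^\pm(t)w^\mp(t')\,\dd t\,\dd t' .
\]
The letters $x_k^\pm$ have degree $1$ and the letters $y_k^\pm$ have degree $2$. We have $(x_k^\pm)^*=x_k^\mp$ and $(y_k^\pm)^*=x_k^\pm x_k^\mp-y_k^\pm$. Moreover
\begin{equation}\label{Dxy}
D_1(I_k)=-\ii(\sigma_+x_k^++\sigma_-x_k^-),\qquad D_2(I_k)=-\Pi_+y_k^+-\Pi_-y_k^- .
\end{equation}

A \emph{word} $Q$ is a finite product of letters. We denote by $m_k$ its degree in the letters of $I_k$, and put $m\coloneqq\sum_km_k$. A word is \emph{nested} if it has the form $Q_1'\cdots Q_K'Q_K''\cdots Q_1''$, where $Q_k'$ and $Q_k''$ contain only letters of $I_k$. To the words of degree $0$ or $2$ in one block we assign the random values
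\begin{equation}\label{val}
[1]\coloneqq1,\quad[x_k^\pm x_k^\pm]\coloneqq0,\quad[x_k^\pm x_k^\mp]\coloneqq2\tau_K\Re\Theta,\quad[y_k^+]\coloneqq\tau_K\Theta,\quad[y_k^-]\coloneqq\tau_K\bar\Theta .
\end{equation}
For $R>0$ let $\mathcal A$ be the event $\{2\abs\Theta\le R\}$.

\begin{lemma}\label{lem:words}
Let $Q$ be a word of degree $m\ge1$, and let $d\ge d_{2m}$.
\begin{enumerate}[\rm(a)]
\item If some $m_k$ is odd, then $\E[1_{\mathcal A}\av Q]\to0$ as $h\to0$. Otherwise
\[
\limsup_{h\to0}\bigl|\E[1_{\mathcal A}\av Q]\bigr|\le\prod_k(m_k/2)!\,(R\tau_K)^{m_k/2}.
\]
\item If $Q$ is nested and every $m_k$ is $0$ or $2$, then $\E[1_{\mathcal A}\av Q]\to\E\bigl[1_{\mathcal A}\prod_k[Q_k'Q_k'']\bigr]$.
\end{enumerate}
\end{lemma}

The letters do not commute in the limit, because of the phase $\vartheta$ in \eqref{weyl}. This is why (a) is only an inequality.

\subsection{Proof of Lemma \ref{lem:words}}
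The word $Q$ is $\Delta^m$ times the integral of a product \eqref{weyl} over a domain $\mathcal D\subset[0,T]^m$. This domain is a product of intervals and triangles.

\step1 We first define the leading term. Call a pairing $\pi$ \emph{admissible} if the two times of each pair belong to the same block. There is none if some $m_k$ is odd, and otherwise there are at most $\prod_k(m_k/2)!$. Call a pair \emph{internal} if it consists of the two times of one letter $y_k^\pm$.

Let $\pi$ be admissible and $\nu=m/2$. We give both times of the $i$-th pair the value $u_i$. Let $\vartheta_\pi(u)$ be the resulting value of $\vartheta$. Let $\mathcal D_\pi$ be the set of $u$ such that each $u_i$ lies in its block $I_{k(i)}$, and such that the inequality $t>t'$ holds for every letter $y_k^\pm$ that is not an internal pair. We set
\[
Z_{h,S}\coloneqq\sum_{\pi\text{ admissible}}(\Delta^2h)^\nu\int_{\mathcal D_\pi}\e^{\ii\vartheta_\pi(u)}\prod_{i=1}^\nu\varphi^{(i)}(f(u_i))\,\dd u .
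\]
Here $\varphi^{(i)}=\varphi_S$ for an internal pair of some $y_k^+$, $\varphi^{(i)}=\bar\varphi_S$ for an internal pair of some $y_k^-$, and $\varphi^{(i)}=2\Re\varphi_S$ for all other pairs.

The variable $u_i$ of an internal pair runs freely over its block. It does not occur in $\vartheta_\pi$, since $w^\pm(u_i)w^\mp(u_i)=1$. For the other pairs $\varphi^{(i)}\ge0$. Consequently
\begin{equation}\label{Z}
\abs{Z_{h,S}}\le\sum_{\pi\text{ admissible}}\ \prod_{i=1}^\nu\Bigl|\Delta^2h\int_{I_{k(i)}}\varphi^{(i)}(f(u))\,\dd u\Bigr| .
\end{equation}
By \eqref{erg}, each factor converges in every $L^p$, as $h\to0$, to a limit not exceeding $2\tau_K\abs{\Theta_S}$.

\step2 We show that for every character $\Phi$
\begin{equation}\label{weak}
\lim_{S\to\infty}\limsup_{h\to0}\bigl|\E[\Phi(\av Q-Z_{h,S})]\bigr|=0 .
\end{equation}
By \eqref{G} and Lemma~\ref{lem:int}\,(a), in $\E[\Phi\av Q]$ we may integrate over $\mathcal D\cap\mathcal P$ only, with an error $\mathrm o(1)$. There we use the variables $(u,s)$ and insert the factor $\prod_i\chi_S(s_i)$. This factor differs from $1$ by at most $\abs s/S$. By Lemma~\ref{lem:int}\,(b) and (c) the error is at most $C'/S$, with $C'$ independent of $S$.

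The integrand is now bounded by an integrable function of $s$, and $h^\nu$ times the volume of $[0,T]^\nu$ is bounded. So we may let $h\to0$ at fixed $s$. In \eqref{weyl} we have
\[
z_j=\alpha_j\sum_i\e^{\ii\omega_ju_i}(\e^{\ii\omega_jhs_i}-1).
\]
Hence $\abs z\to0$ and $\vartheta-\vartheta_\pi\to0$, uniformly in $u$. Moreover
\[
\sqrt{\bar n_j}\,\alpha_j(\e^{\ii\omega_jhs_i}-1)\to2\ii s_ig_j\omega_j^{-1/2},
\]
and the left side is bounded by the square summable sequence $2\abs{s_ig_j}\omega_j^{-1/2}$. By \eqref{coh},
\[
\av{W(z)}-\e^{\ii\sum_is_if(u_i)}\to0\quad\text{in }L^2,\text{ uniformly in }u .
\]

It remains to identify the domain. We discard the $u$ for which two coordinates, or a coordinate and an endpoint of a block, are within distance $3$. They form a set of measure $\mathrm O(T^{\nu-1})$. For the other $u$ and small $h$, the point $(u,s)$ lies in $\mathcal D\cap\mathcal P$ exactly when the following conditions hold: $\pi$ is admissible, $u\in\mathcal D_\pi$, and $\pm s_i>0$ for each internal pair of a letter $y_k^\pm$. Integration over $s$ then produces the factors $\varphi^{(i)}(f(u_i))$. This proves \eqref{weak}.

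\step3 We have $\abs{\av Q}^2\le\av{Q^*Q}$. By \eqref{G} and Lemma~\ref{lem:int} with $2m$ times, $\av Q$ stays bounded in $L^2$ as $h\to0$. By \eqref{Z} and Lemma~\ref{lem:theta}, $\limsup_{h\to0}\norm{Z_{h,S}}_{L^2}$ is bounded uniformly in $S$. By density, \eqref{weak} therefore holds for all $\Phi\in L^2$, and in particular for $\Phi=1_{\mathcal A}$. Assertion (a) now follows from \eqref{Z} and Lemma~\ref{lem:theta}.

In (b) there is at most one admissible pairing, and there is none exactly when some $Q_k'Q_k''$ equals $x_k^\pm x_k^\pm$. If there is one, then $\mathcal D_\pi$ is a product of blocks. Moreover $\e^{\ii\vartheta_\pi}=1$, because the Weyl operators cancel one pair after another, starting from the innermost pair. So $Z_{h,S}$ is a product of ergodic averages, and (b) follows from \eqref{erg} and Lemma~\ref{lem:theta}.\qed

\section{Proof of Proposition \ref{prop:relax}}\label{sec:end}
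We use three parameters $R$, $K$ and $p\ge3$, which are chosen in Section~\ref{sec:choice}. We assume that $d\ge d_{8Kp}$, $K\ge\tau_0$, and
\[
\xi\coloneqq300R\tau_K\le\tfrac12 .
\]
We put $\Lambda\coloneqq\e^{600R\tau_0}$, so that $(1+2\xi)^K\le\Lambda$.

\subsection{First reductions}
The matrix $\sigma_z$ commutes with $H_0$ and with $\rho$. By Lemma~\ref{lem:gibbs},
\[
\mathcal C_\beta(T)=\Tr\bigl(\rho\,U(T,0)^*\sigma_zU(T,0)\sigma_z\bigr)+\mathrm O(\beta).
\]
Replacing $U(T,0)$ by $M$ changes this trace by at most $2\norm{U(T,0)-M}_\beta$. We introduce the positive functional $\phi(X)\coloneqq\E[1_{\mathcal A}\tr\av X]$. By Lemma~\ref{lem:evol},
\begin{equation}\label{e1}
\limsup_{h\to0}\abs{\mathcal C_\beta(T)-\phi(M^*\sigma_zM\sigma_z)}\le C\tau_0^{3/2}K^{-1/2}+\Prob(\mathcal A^c).
\end{equation}
The seminorm $\norm X_\phi\coloneqq\phi(X^*X)^{1/2}$ satisfies $\norm{BX}_\phi\le\norm B\norm X_\phi$ and $\norm{X\sigma_z}_\phi=\norm X_\phi$.

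\subsection{Truncation of the exponentials}
Let $M_k^{(p)}\coloneqq\sum_{a<p}Y_k^a/a!$ and $M^{(p)}\coloneqq M_K^{(p)}\cdots M_1^{(p)}$. By \eqref{Dxy}, $Y_k=-Y_k^*$ is a sum of six terms. Each of them is a matrix of norm at most $1$ times a word of degree $1$ or $2$.

In the expansions below, block $k$ enters through two factors $(Y_k^*)^a/a!$ and $Y_k^b/b!$. They produce $6^{a+b}$ terms, whose degrees $n$ satisfy $n/2\le a+b\le n$. The bound of Lemma~\ref{lem:words}\,(a) is a product over the blocks, and odd degrees contribute nothing to it. For an even $n\ge2$, the total contribution of block $k$ in degree $n$ is at most
\begin{equation}\label{maj}
\sum_{n/2\le a+b\le n}\frac{6^{a+b}(n/2)!}{a!\,b!}(R\tau_K)^{n/2}\le\sum_{l\le n}12^l(R\tau_K)^{n/2}\le\xi^{n/2}.
\end{equation}
Here we used $(n/2)!\le(a+b)!$. So all degrees together contribute at most $1+2\xi$, and the degrees $n\ge2l$ contribute at most $2\xi^l$.

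We telescope the difference $M-M^{(p)}$ and use \eqref{taylor}:
\[
\norm{M-M^{(p)}}_\phi\le\sum_{k=1}^K\Bigl\|\frac{Y_k^p}{p!}M_{k-1}^{(p)}\cdots M_1^{(p)}\Bigr\|_\phi .
\]
In the square of the $k$-th seminorm, block $k$ has degree at least $2p$, and all words have degree at most $4Kp$. Hence
\[
\limsup_{h\to0}\norm{M-M^{(p)}}_\phi\le K(2\xi^p\Lambda)^{1/2}\le e_p\coloneqq K(2\Lambda)^{1/2}2^{-p/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e2}
\limsup_{h\to0}\bigl|\phi(M^*\sigma_zM\sigma_z)-\phi(M^{(p)*}\sigma_zM^{(p)}\sigma_z)\bigr|\le e_p(2+e_p).
\end{equation}

\subsection{The main term}
We expand $M^{(p)*}\sigma_zM^{(p)}$ into matrices times words. All these words are nested. By \eqref{maj}, the terms in which some block has degree at least $4$ contribute at most $2K\xi^2\Lambda$ in the limit. The terms in which some block has odd degree tend to zero. Lemma~\ref{lem:words}\,(b) applies to all remaining terms.

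Up to terms of degree at least $3$, we have $M_k^{(p)}=1+D_1(I_k)+D_2(I_k)$. So each block, starting from the innermost one, acts on the matrix in the middle by
\[
X\mapsto X+[D_1^*XD_1+D_2^*X+XD_2],
\]
where the bracket means that the words are replaced by their values \eqref{val}. For $X=\sigma_z$, formula \eqref{Dxy} gives
\begin{align*}
[D_1^*\sigma_zD_1]&=2\tau_K\Re\Theta\,(\sigma_+\sigma_z\sigma_-+\sigma_-\sigma_z\sigma_+)=-2\tau_K\Re\Theta\,\sigma_z,\\
[D_2^*\sigma_z+\sigma_zD_2]&=-2\tau_K\Re\Theta\,(\Pi_++\Pi_-)\sigma_z=-2\tau_K\Re\Theta\,\sigma_z .
\end{align*}
Since $\Re\Theta=\pi\ell$, each block multiplies $\sigma_z$ by $1-4\pi\ell\tau_K$. The sum of the remaining terms therefore tends to $\E[1_{\mathcal A}(1-4\pi\ell\tau_K)^K]$.

On $\mathcal A$ we have $0\le4\pi\ell\tau_K\le\xi$, so $\abs{(1-4\pi\ell\tau_K)^K-\e^{-4\pi\ell\tau}}\le K\xi^2$. We obtain
\begin{equation}\label{e3}
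\limsup_{h\to0}\bigl|\phi(M^{(p)*}\sigma_zM^{(p)}\sigma_z)-\E\,\e^{-4\pi\ell\tau}\bigr|\le3K\xi^2\Lambda+\Prob(\mathcal A^c).
\end{equation}

\subsection{End of the proof}\label{sec:choice}
By Lemma~\ref{lem:theta}, $\Prob(\mathcal A^c)\le CR^{-2}$. Also $K\xi^2\le CR^2\tau_0^2/K$. The sum of the right sides of \eqref{e1}, \eqref{e2} and \eqref{e3} is thus at most
\[
CR^{-2}+C\tau_0^{3/2}K^{-1/2}+CR^2\tau_0^2\Lambda K^{-1}+e_p(2+e_p).
\]
We make this smaller than $\gamma$ by choosing first $R$, then $K$, and then $p$ large enough. These choices do not depend on $d$, $\Delta$, $\varepsilon$ or $\tau\le\tau_0$. The proposition holds with $d_0\coloneqq d_{8Kp}$.\qed

\appendix
\section{Proof of Proposition \ref{prop:ex}}
We may assume $n\ge2$ and $\kappa\le1$. In this appendix the constants may depend on $n$ and $\kappa$.

\subsection{Algebraic frequencies}
Let $\theta_i\coloneqq c\xi_i$, and fix an integer $r\ge2(n+1)/\kappa$. We use the following consequence of Schmidt's theorem \cite{Sc}. If $1,\nu_1,\dots,\nu_r$ are real algebraic numbers, linearly independent over $\mathbb Q$, then there is $c_0>0$ such that $\max_i\dist(l\nu_i,\Z)\ge c_0\abs l^{-2/r}$ for all integers $l\ne0$.

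\step1 Take any $r+1$ of the numbers $\theta_i$ and call them $\theta_0',\dots,\theta_r'$. We claim that
\begin{equation}\label{dio}
\max_i\abs{\e^{\ii\theta_i't}-1}\ge c_1T^{-2/r}\min(1,\abs t)\qquad\text{for }\abs t\le T .
\end{equation}
Let $l$ be an integer nearest to $\theta_0't/2\pi$. If $l=0$, the index $i=0$ gives \eqref{dio}. Otherwise $\abs l\le CT$, and each $\dist(l\theta_i'/\theta_0',\Z)$ is bounded by a constant times the left side of \eqref{dio}. The claim follows from Schmidt's theorem.

Now consider $\theta_1,\dots,\theta_{rn^2+1}$. Choose $c_1\le1$ so that \eqref{dio} holds for all their subsets with $r+1$ elements. Each difference $t=t_k-t_l$ violates the lower bound in \eqref{dio} for at most $r$ of these numbers. Hence one of them, say $\theta$, satisfies
\begin{equation}\label{good}
\abs{z_k-z_l}\ge c_1T^{-2/r}\min(1,\abs{t_k-t_l})\quad\text{for all }k,l,\qquad\text{where }z_k\coloneqq\e^{\ii\theta t_k}.
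\end{equation}

\step2 Let $\varrho\coloneqq c_1T^{-2/r}\min(\frac12,\frac1\theta)$. Suppose that $\abs{\arg(z_l/z_k)}<\varrho$. Then \eqref{good} gives $\theta\abs{t_l-t_k}<1$, and so $\theta(t_l-t_k)=\arg(z_l/z_k)$.

Fix $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=1$. On the unit circle we set $\chi_k(z)\coloneqq\chi_0(\arg(z/z_k)/\varrho)$ and, for a given $x\in[-1,1]$,
\[
\chi(z)\coloneqq\sum_k\exp\Bigl(\ii x\bigl(t_k+\theta^{-1}\arg(z/z_k)\bigr)\Bigr)\,\chi_k(z)\prod_{l<k}(1-\chi_l(z)).
\]
The weights $\chi_k\prod_{l<k}(1-\chi_l)$ add up to $1$ at each point $z_l$. Therefore $\chi(z_l)=\e^{\ii xt_l}$ for all $l$. The $C^{n+1}$ norm of $\chi$ is at most $C\varrho^{-n-1}\le CT^\kappa$, so its Fourier coefficients satisfy $\abs{\hat\chi(l)}\le CT^\kappa(1+\abs l)^{-n-1}$. Moreover
\[
P(x)=\sum_kc_k\chi(z_k)=\sum_{l\in\Z}\hat\chi(l)P(l\theta).
\]

\step3 The sequence $y_l\coloneqq P(l\theta)=\sum_kc_kz_k^l$ satisfies
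\[
\abs{y_l}\le C(1+\abs l)^{n-1}\max_{1\le i\le n}\abs{y_i}\qquad(l\in\Z).
\]
This follows by induction on $n$, because $y_{l+1}-z_ny_l$ is a sum of the same type with $n-1$ terms and $\abs{z_n}=1$. Combining this bound with Step 2 gives $\norm P\le CT^\kappa\max_{1\le l\le n}\abs{P(l\theta)}$. So \eqref{H2} holds for a set of coupled modes with frequencies $l\theta_i$, where $l\le n$ and $i\le rn^2+1$.\qed

\subsection{Random frequencies}
For a fixed $P\ne0$ we apply \eqref{turan} on an interval that contains $[-1,1]$ and the range of $\omega_j$. We get
\[
\Prob\bigl(\abs{P(\omega_j)}\le T^{-\kappa}\norm P\bigr)\le C_jT^{-\kappa/(n-1)} .
\]
For $T=2^i$, we take a net of mesh $T^{-4}$ in the set of parameters $(c_k,t_k)_{k\le n}$. It has at most $CT^{13n}$ points. Choose $J$ with $J\kappa/(n-1)\ge13n+1$. By independence and the Borel--Cantelli lemma, almost surely
\[
\norm P\le T^\kappa\max_{j\le J}\abs{P(\omega_j)}
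\]
for all large $i$ and all $P$ in the net. On a bounded interval, every $P$ as in (H2) is within $CT^{-4}$ of an element of the net. This proves \eqref{H2} for large $T=2^i$, hence for all large $T$. For bounded $T$ the inequality is trivial, since $\norm P\le n$. Finally, it suffices to consider countably many pairs $(n,\kappa)$.\qed

\begin{thebibliography}{99}
\bibitem{BFS} V. Bach, J. Fr\"ohlich, and I. M. Sigal, \emph{Return to equilibrium}, J. Math. Phys. \textbf{41} (2000), 3985--4060.
\bibitem{BL} M. T. Batchelor and Z.-M. Li, \emph{Spectral rigidity beyond Braak's conjecture in the quantum Rabi model}, arXiv:2611.38075.
\bibitem{BKL} G. Biroli, C. Kollath, and A. M. L\"auchli, \emph{Effect of rare fluctuations on the thermalization of isolated quantum systems}, Phys. Rev. Lett. \textbf{105} (2010), 250401.
\bibitem{BZ} A. Boutet de Monvel and L. Zielinski, \emph{Oscillatory behavior of large eigenvalues in quantum Rabi models}, Int. Math. Res. Not. IMRN (2021), no. 7, 5155--5213.
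\bibitem{Br} D. Braak, \emph{Integrability of the Rabi model}, Phys. Rev. Lett. \textbf{107} (2011), 100401.
\bibitem{CES} G. Cipolloni, L. Erd\H os, and D. Schr\"oder, \emph{Eigenstate thermalization hypothesis for Wigner matrices}, Comm. Math. Phys. \textbf{388} (2021), 1005--1048.
\bibitem{CC} P. J. D. Crowley and A. Chandran, \emph{Partial thermalisation of a two-state system coupled to a finite quantum bath}, arXiv:2104.03312.
\bibitem{Dav} A. M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), abm009.
\bibitem{Da} E. B. Davies, \emph{Markovian master equations}, Comm. Math. Phys. \textbf{39} (1974), 91--110.
\bibitem{De} J. M. Deutsch, \emph{Quantum statistical mechanics in a closed system}, Phys. Rev. A \textbf{43} (1991), 2046--2049.
\bibitem{FKU} I. D. Feranchuk, L. I. Komarov, and A. P. Ulyanenkov, \emph{Two-level system in a one-mode quantum field: numerical solution on the basis of the operator method}, J. Phys. A \textbf{29} (1996), 4035--4047.
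\bibitem{Gl} R. J. Glauber, \emph{Coherent and incoherent states of the radiation field}, Phys. Rev. \textbf{131} (1963), 2766--2788.
\bibitem{Ir} E. K. Irish, \emph{Generalized rotating-wave approximation for arbitrarily large coupling}, Phys. Rev. Lett. \textbf{99} (2007), 173601.
\bibitem{JP} V. Jak\v si\'c and C.-A. Pillet, \emph{On a model for quantum friction III. Ergodic properties of the spin-boson system}, Comm. Math. Phys. \textbf{178} (1996), 627--651.
\bibitem{KLW} J. P. Keating, N. Linden, and H. J. Wells, \emph{Spectra and eigenstates of spin chain Hamiltonians}, Comm. Math. Phys. \textbf{338} (2015), 81--102.
\bibitem{KMS} M. K\"onenberg, M. Merkli, and H. Song, \emph{Ergodicity of the spin-boson model for arbitrary coupling strength}, Comm. Math. Phys. \textbf{336} (2015), 261--285.
\bibitem{Le} A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg, and W. Zwerger, \emph{Dynamics of the dissipative two-state system}, Rev. Mod. Phys. \textbf{59} (1987), 1--85.
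\bibitem{LLSB} Z.-M. Li, L.-J. Li, G. Sierra, and M. T. Batchelor, \emph{Analytic level statistics of the quantum Rabi model}, arXiv:2610.41421.
\bibitem{Ly} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.
\bibitem{MS} R. A. Marcus and N. Sutin, \emph{Electron transfers in chemistry and biology}, Biochim. Biophys. Acta \textbf{811} (1985), 265--322.
\bibitem{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.
\bibitem{Ru} Z. Rudnick, \emph{The quantum Rabi model: towards Braak's conjecture}, arXiv:2311.12622.
\bibitem{Sc} W. M. Schmidt, \emph{Simultaneous approximation to algebraic numbers by rationals}, Acta Math. \textbf{125} (1970), 189--201.
\bibitem{Sh} A. I. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), no. 6, 181--182.
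\bibitem{Sr} M. Srednicki, \emph{Chaos and quantum thermalization}, Phys. Rev. E \textbf{50} (1994), 888--901.
\bibitem{Vi} D. Villase\~nor, S. Pilatowsky-Cameo, M. A. Bastarrachea-Magnani, S. Lerma-Hern\'andez, L. F. Santos, and J. G. Hirsch, \emph{Chaos and thermalization in the spin-boson Dicke model}, arXiv:2211.08434.
\end{thebibliography}
\end{document}
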